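\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\title{Transient stability of passive primary frequency control on networks of arbitrary size and topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Passivity of generation and demand is known to make the optimal equilibrium of a lossless power network locally stable. We show that a quantitative form of passivity gives a transient stability margin that does not deteriorate as the network grows. The power flows are sinusoidal, and the buses may have heterogeneous nonlinear dynamics of any order, including deadbands and saturation. We prove that after a step change in load the bus angles follow, for all time, those of a first-order droop model determined by the steady state characteristics alone. The error bound does not involve the number of buses, the degrees or the algebraic connectivity, and for lightly damped buses its order is optimal. It follows that the network stays secure and converges to the optimal allocation whenever the total size of the step, plus a correction determined by local data, is below the spare capacity of the lines. The correction vanishes when the step is dispersed over many buses or load-side damping is large, and the remaining threshold is the best possible topology-free one. By contrast, the energy function method certifies only steps of order $n^{-1/2}$ on a line of $n$ buses.
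\end{abstract}

\section{Introduction}

A power system has to survive the sudden loss of a large generator or load, and recent disconnections of several gigawatts of demand have renewed interest in this requirement~\cite{Chertkov}. The first response comes from primary frequency control, in which loads can take part using only local frequency measurements~\cite{ZTLL,ZL}. Kasis, Devane and Lestas~\cite{KDL} showed that one decentralized property, input strict passivity of the net supply at each bus, gives asymptotic stability on any lossless network. They also showed that a steady state condition makes the resulting allocation optimal. Their guarantee holds in an unspecified neighbourhood of the equilibrium, and they left transient stability open. It therefore does not say how large a step the network can survive, or whether this size stays away from zero as buses are added.

Later work has treated network independence and large disturbances separately. Decentralized certificates that apply to whole classes of networks concern linearized models or the asymptotic stability of an equilibrium~\cite{PM,HL,Huang}. Large-disturbance certificates depend on the given network, through an energy barrier~\cite{BH,CWV,Chertkov}, a matrix inequality~\cite{VT}, or measures of global connectivity~\cite{DB,ChoiLi,LLY}. For steps, the energy method has a basic limitation: it compares an energy spread over the whole network with a barrier that may be set by one line. Another approach reduces the swing equations to a first-order Kuramoto model, whose transients are better understood~\cite{SJB}. This has been justified for small inertia, on a fixed network~\cite{DB} or with all-to-all coupling~\cite{Cho}.

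In this paper we solve the step problem of~\cite{KDL} uniformly over all networks. Theorem~\ref{thm:track} shows that a network of passive buses stays close to its first-order droop model for all time, with no requirement that the inertia be small. The only network parameter in the bound is a lower bound on the line susceptances. Theorem~\ref{thm:conv} gives convergence to the optimal allocation at a rate that does not deteriorate with size. Theorem~\ref{thm:margin} turns these results into a transient stability test that is checked line by line. To our knowledge this is the first such test for higher-order passive dynamics whose margin is independent of size and topology.

The difficulty is that the full system has no maximum principle, while the energy it absorbs from the step is unbounded in the size of the network. We handle this with an auxiliary observer whose gain decays like $t^{-1/2}$. Passivity controls the distance from the network to the observer, and the maximum principle controls the distance from the observer to the droop model. The argument draws on relative energy estimates~\cite{Dafermos}, nudging~\cite{AOT} and $\ell_1$ contraction~\cite{CLS}. For linear damped wave equations, closeness to a heat equation is known as the diffusion phenomenon~\cite{CH}.

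Section~\ref{sec:not} fixes notation and Section~\ref{sec:prob} describes the model. Section~\ref{sec:main} states the main results, which are proved in Appendix~A. Section~\ref{sec:disc} gives examples and discusses sharpness, with proofs in Appendix~B. Section~\ref{sec:concl} concludes.

\section{Notation}\label{sec:not}

For a vector $y$ indexed by the buses, $\|y\|_1$ and $\|y\|_2$ are the usual norms and $\osc y=\max_j y_j-\min_j y_j$. For a line $e=(i,j)$ we write $\nabla_e y=y_i-y_j$. For a real number $r$ we write $r^\pm=\max\{\pm r,0\}$. The subdifferential of a convex function $C$ is $\partial C$.

\section{Problem formulation}\label{sec:prob}

\subsection{Network model}

We use the model of~\cite{KDL}. The network is a connected graph $(N,E)$ with $n\ge2$ buses and arbitrarily oriented lines. Lines are lossless with susceptances $B_e>0$, and voltage magnitudes are constant. Before time $0$ the network rests at a nominal equilibrium with angle differences $\eta^0_e$. At time $0$ the load changes by $p^L\ne0$. In deviations from nominal values,
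\begin{subequations}\label{sys}
\begin{align}
&\dot\theta_j=\omega_j,\qquad \eta_e=\eta^0_e+\nabla_e\theta,\qquad p_e=B_e(\sin\eta_e-\sin\eta^0_e),\\
&M_j\dot\omega_j=-p^L_j+s_j-\sum_{l:j\to l}p_{jl}+\sum_{i:i\to j}p_{ij},\\
&\dot x_j=f_j(x_j,\omega_j),\qquad s_j=g_j(x_j,\omega_j).
\end{align}
\end{subequations}
Here $M_j>0$ at generator buses and $M_j=0$ at load buses. The net supply $s_j$ is generation minus frequency-dependent demand, and $x_j$ is its internal state, of any dimension.

\begin{assumption}\label{as1}
The maps $f_j,g_j$ are locally Lipschitz. For every constant frequency $\nu\in\mathbb R$ there is a state $\bar x_j(\nu)$ with $f_j(\bar x_j(\nu),\nu)=0$. The characteristic $k_j(\nu):=-g_j(\bar x_j(\nu),\nu)$ satisfies $k_j(0)=0$. If $M_j=0$, then $-g_j(x,\cdot)$ is increasing, with slope bounded below by a positive constant.
\end{assumption}

The last condition makes~\eqref{sys} a locally Lipschitz differential equation. The initial condition is $\theta(0)=0$, $x_j(0)=\bar x_j(0)$, and $\omega_j(0)=0$ at generator buses.

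Fix $\gamma\in(0,\pi/2)$ with $|\eta^0_e|<\gamma$ for all $e$. A trajectory is \emph{secure} as long as $|\eta_e|\le\gamma$ on every line. We put
\[
|y|_B^2=\sum_{e\in E}B_e(\nabla_ey)^2,\qquad R_e=\max\{(\nabla_ey)^2:|y|_B\le1\}.
\]
Thus $R_e\le1/B_e$ is the effective reactance between the ends of line $e$.

\subsection{Passive supply dynamics}

We require the passivity property of~\cite{KDL} about every equilibrium, as in~\cite{HAP}, and we attach constants to it.

\begin{assumption}\label{as2}
There are constants $\tau>0$, $\Lambda\ge2$ and $\mu_j>0$, and continuous functions $W_j(x,\nu)$ with continuous gradient in $x$, such that the following hold for all $j,x,\omega,\nu,\nu'$.
\begin{enumerate}
\item[(i)] $\partial_xW_j(x,\nu)\,f_j(x,\omega)\le-(\omega-\nu)\big(g_j(x,\omega)+k_j(\nu)\big)-2\mu_j(\omega-\nu)^2-W_j(x,\nu)/\tau$.
\item[(ii)] $W_j(\bar x_j(\nu),\nu)=0$, $W_j(x,\nu)\ge\alpha_j|x-\bar x_j(\nu)|^2$ for some $\alpha_j>0$, and
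\[
\Big|\sqrt{W_j(x,\nu)}-\sqrt{W_j(x,\nu')}\Big|\le\sqrt{\mu_j\tau}\,|\nu-\nu'|.
\]
\item[(iii)] $M_j\le2\mu_j\tau$, and $k_j$ is Lipschitz with constant $\Lambda\mu_j$.
\end{enumerate}
\end{assumption}

The number $\mu_j$ is the passivity index of bus $j$, and $\tau$ bounds the time constants of the buses. Enlarging $\tau$ preserves the assumption. The $\mu_j$ need not be comparable, so buses of very different ratings are allowed. Setting $x=\bar x_j(\omega)$ in (i) shows that the slope of $k_j$ is at least $2\mu_j$. Hence there is a unique $\omega^*$ with $\sum_jk_j(\omega^*)=-\sum_jp^L_j$.

\subsection{Optimal supply and load control}

Write $s_j=\sum_lu_{jl}$, where the $u_{jl}$ are the contributions of generation and of the different kinds of demand. Each is a continuous function of $(x_j,\omega_j)$, with equilibrium value $\bar u_{jl}(\nu)$. Each has a convex cost $C_{jl}$, equal to $+\infty$ outside its limits. The optimal supply and load control problem of~\cite{KDL} is
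\begin{equation}\label{oslc}
\text{OSLC:}\qquad\min\sum_{j,l}C_{jl}(u_{jl})\quad\text{subject to}\quad\sum_{j,l}u_{jl}=\sum_jp^L_j,
\end{equation}
and the steady state condition of~\cite{KDL} can be written as
\begin{equation}\label{match}
-\nu\in\partial C_{jl}(\bar u_{jl}(\nu))\quad\text{for all }j,l,\nu.
\end{equation}

\subsection{The droop model}

Removing all inertia and internal dynamics from~\eqref{sys} leaves the \emph{droop model}
\begin{equation}\label{droop}
k_j(\dot{\bar\theta}_j)=-p^L_j-\sum_{l:j\to l}\bar p_{jl}+\sum_{i:i\to j}\bar p_{ij},\qquad\bar\theta(0)=0,
\end{equation}
where $\bar\eta_e$ and $\bar p_e$ are computed from $\bar\theta$ as in~\eqref{sys}. Under~\eqref{match}, the dynamics of its buses are determined by the costs.

Let $\mu=\min_j\mu_j$, and let $b>0$ satisfy $R_e\le1/b$ for every line. One may always take $b=\min_eB_e$. Our results involve three dimensionless numbers,
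\[
a=\frac{\|p^L\|_1}{b},\qquad\varrho=\frac{\tau b}{\mu},\qquad\chi=\frac{\|p^L\|_2^2}{\|p^L\|_1^2}\in[1/n,1].
\]
The number $a$ is the size of the step. For identical swing buses with inertia $M$ and damping $D$ we have $\varrho=2Mb/D^2$, so $\sqrt\varrho$ is an inverse damping ratio. A step shared equally by $r$ buses has $\chi=1/r$.

\section{Main results}\label{sec:main}

Assumptions~\ref{as1} and~\ref{as2} hold throughout this section. Define
\begin{equation}\label{eps}
\varepsilon=C_0\,a\sqrt\varrho\,\big(1+a^2\sqrt\varrho\big)^{3/4}\min\{1,\chi\sqrt\varrho\}^{1/4},
\end{equation}
where the constant $C_0$, constructed in Appendix~A, \emph{depends only on $\Lambda$ and $\gamma$}.

\begin{theorem}[Uniform reduction]\label{thm:track}
Let $T\in(0,\infty]$. Suppose that the trajectory of one of the systems~\eqref{sys} and~\eqref{droop} keeps all angle differences across lines within $\pm(\gamma-\varepsilon)$ on $[0,T)$. Then both trajectories exist and are secure on $[0,T)$, and
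\[
\big|(\theta_i(t)-\theta_j(t))-(\bar\theta_i(t)-\bar\theta_j(t))\big|\le\varepsilon\qquad\text{for all }i,j\in N,\ t\in[0,T).
\]
\end{theorem}

Up to the tolerance $\varepsilon$, transient security is thus decided by a first-order model, in both directions and on every network.

\begin{theorem}[Convergence to optimality]\label{thm:conv}
Suppose that the trajectory of~\eqref{sys} is secure for all time. Then it converges to an equilibrium, with $\omega_j\to\omega^*$ and $x_j\to\bar x_j(\omega^*)$. If~\eqref{match} holds, the limiting allocation solves~\eqref{oslc}. Moreover, for all $T>0$,
\begin{equation}\label{rate}
\frac1T\int_0^T\sum_{j\in N}\Big(\mu_j(\omega_j-\omega^*)^2+\frac{W_j(x_j,\omega^*)}{2\tau}\Big)dt\le\frac{\|p^L\|_1^2}{\mu}\Big(\frac{\tau}{nT}+C\sqrt{\frac{\mu}{bT}}\Big),
\end{equation}
where $C$ depends only on $\Lambda$ and $\gamma$.
\end{theorem}

\begin{theorem}[Transient stability]\label{thm:margin}
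Suppose that every line $e$ satisfies at least one of the inequalities
\begin{align}
|\sin\eta^0_e|+\frac{\|p^L\|_1}{B_e}+\varepsilon&\le\sin\gamma,\label{testA}\\
|\eta^0_e|+\frac{R_e\|p^L\|_1}{\cos\gamma}+\varepsilon&\le\gamma.\label{testB}
\end{align}
Then the trajectory of~\eqref{sys} is secure for all time, and the conclusions of Theorem~\ref{thm:conv} hold.
\end{theorem}

Test~\eqref{testA} compares the step with the spare capacity of the line. Test~\eqref{testB} gives credit for parallel paths.

\begin{corollary}[A margin for all networks]\label{cor}
There is a constant $C_1$, depending only on $\Lambda$ and $\gamma$, such that the conclusions of Theorem~\ref{thm:margin} hold whenever
\[
\|p^L\|_1\le\frac{b\,(\gamma-\max_e|\eta^0_e|)}{C_1(1+\sqrt\varrho)}.
\]
\end{corollary}

\begin{remark}
The outage of a line $e$ that does not disconnect the graph is a step on the remaining network, with $\|p^L\|_1=2B_e|\sin\eta^0_e|$. The results therefore cover line outages as well as losses of generation or load.
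\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Dynamics that fit the framework}

The examples of~\cite{KDL} satisfy Assumptions~\ref{as1} and~\ref{as2} under the conditions below. We drop the bus index, let $D>0$, and use a tilde for the deviation from the equilibrium at frequency $\nu$. The function $\psi$ is any nondecreasing $K$-Lipschitz function with $\psi(0)=0$, so deadbands and saturation are allowed.

\emph{Static control.} For $s=-D\omega-\psi(\omega)$, take $W=0$, $\mu=D/2$, $\tau\ge M/D$ and $\Lambda=2+2K/D$. A term $-\psi(\omega)$ may also be added to any of the next examples, at the price of a larger $\Lambda$.

\emph{Dynamic load control.} Let $\dot d=\omega-C'(d)$ and $s=-d-D\omega$, where $C$ is strongly convex, $C'$ is locally Lipschitz and $C'(0)=0$. Then $W=\tilde d^2/2$ works with $\mu=D/2$ and $\tau$ large enough.

\emph{Turbine and governor.} Let $\tau_g\dot\alpha=-\alpha-\psi(\omega)$, $\tau_b\dot p=\alpha-p$ and $s=p-D\omega$. Take $W=(\tau_g\tilde\alpha^2+\tau_b\tilde p^2)/(2K)$, put $Q=\tilde\alpha^2-\tilde\alpha\tilde p+\tilde p^2$, and write $\tilde\psi=rK\tilde\omega$ with $r\in[0,1]$. Then
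\[
\dot W+\tilde\omega\tilde s=-Q/K+\tilde\omega(\tilde p-r\tilde\alpha)-D\tilde\omega^2,\qquad(\tilde p-r\tilde\alpha)^2\le4Q/3.
\]
The right side of the identity is negative definite, uniformly in $r$, when $K<3D$.

\emph{Linear dynamics.} Consider any stable minimal system whose transfer function from $\omega$ to $-s$ has real part bounded below by a positive constant on the imaginary axis. The KYP lemma~\cite{Khalil} gives a quadratic $W$. This includes the linear turbine and governor with $K<8D$ treated in~\cite{KDL}.

\subsection{Comparison with the energy method}

Take a path of $n$ identical buses with $B_e=1$ and $\eta^0=0$, and apply a small step $a$ at one end. At the new equilibrium the $j$th line carries $a(1-j/n)$. The Lyapunov function of~\cite{KDL}, which extends the classical energy function, therefore starts at a value of order at least $a^2n$. Moving a single line to the angle $\gamma$ raises it from its minimum by at most $2\gamma^2$. The method can thus certify security only for $a=O(n^{-1/2})$. The margin in Corollary~\ref{cor} is independent of $n$.

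\subsection{When the static limit is attained}

There are two cases in which $\varepsilon$ vanishes while the size of the step stays fixed. If the step is shared equally by $r$ buses, then $\varepsilon=O(r^{-1/4})$, whatever the inertia.

The second case is load-side participation. Adding a load response $\lambda\omega_j$ at every bus raises each $\mu_j$ by $\lambda/2$, and $\tau$ and $\Lambda$ can be kept. Then $\varepsilon=O(\lambda^{-5/8})$, uniformly over networks with given $a$ and $b$. This is a transient counterpart of the steady state benefit of controllable demand found in~\cite[Theorem~4]{KDL}.

In both cases~\eqref{testA} tends to the condition that the step be smaller than the spare capacity $B_e(\sin\gamma-|\sin\eta^0_e|)$. The next result shows that this threshold is exact, and that the correction is needed.

\begin{proposition}[Sharpness]\label{prop:sharp}
The following hold on paths with $B_e=1$ and equal angles $\eta^0_e=\eta^0\in[0,\gamma)$.
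\begin{enumerate}
\item[(i)] Fix any bus dynamics, any $m>\sin\gamma-\sin\eta^0$ and any integer $r\ge1$. There is a path of such buses, and a step with $\|p^L\|_1=m$ and $\chi=1/r$, for which no secure equilibrium exists.
\item[(ii)] For every $G>1$ there is a path of damped swing buses, and a step at one bus with $G\|p^L\|_1\le\sin\gamma-\sin\eta^0$, after which the trajectory is not secure.
\item[(iii)] For every $\varrho\ge2$ there is a path of damped swing buses on which every sufficiently small step at the first bus gives $\sup_t\osc(\theta-\bar\theta)\ge a\sqrt\varrho/6$.
\end{enumerate}
\end{proposition}

Part (ii) uses the logarithmic amplification of forces in undamped chains, which is known from~\cite{FKM}. Part (iii) shows that the order $a\sqrt\varrho$ in Theorem~\ref{thm:track} is optimal. We do not know the optimal power of $\varrho$ when only adjacent buses are compared.

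\begin{remark}
No theorem of this kind can cover all initial conditions. On a four-cycle of identical buses and lines with $\eta^0=0$, put a load $p\neq0$ at two opposite buses and $-p$ at the other two. Start each pair in antiphase, with each bus at its own islanded equilibrium. The flows at every bus cancel, so the two pairs run at different frequencies forever, however small $p$ is.
\end{remark}

\section{Conclusion}\label{sec:concl}

Quantitative passivity of the net supply gives a transient stability margin, and a rate of convergence to the optimal allocation, that hold on networks of any size and topology. For dispersed steps or strong load-side damping, the margin approaches the worst-case static transfer limit. The results assume lossless lines and constant voltages, and Assumption~\ref{as2} is stronger than the local passivity used in~\cite{KDL}. We have not optimized $C_0$, and a practical test would need a good numerical value for it. Losses, voltage dynamics and persistent load fluctuations remain to be treated.

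\section*{Appendix A\\Proofs of the main results}

Put $c=\cos\gamma$. The letter $C$ denotes constants that depend only on $\Lambda$ and $\gamma$. Differential inequalities hold almost everywhere.

Let $\sigma$ be the $C^1$ function that equals $\sin$ on $[-\gamma,\gamma]$ and is affine on either side of this interval. Set $F_e(y)=B_e(\sigma(\eta^0_e+y)-\sigma(\eta^0_e))$. Then
\begin{equation}\label{F}
F_e(0)=0,\qquad cB_e\le F_e'\le B_e,\qquad F_e'\text{ is }B_e\text{-Lipschitz}.
\end{equation}
The \emph{modified systems} are~\eqref{sys} and~\eqref{droop} with the line flows given by $F_e$. Secure trajectories are unaffected by this change. All the lemmas below, and Proposition~\ref{prop:track}, concern the modified systems.

\subsection*{Flows in the droop model}

\begin{lemma}\label{lem:flow}
For all $t\ge0$ and all $e$, we have $|F_e(\nabla_e\bar\theta)|\le\|p^L\|_1$ and $|\nabla_e\bar\theta|\le R_e\|p^L\|_1/c$.
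\end{lemma}

\emph{Proof:} The modified droop model is globally Lipschitz, so its solution exists for all time. Put $\bar\omega=\dot{\bar\theta}$ and $y_j=k_j(\bar\omega_j)$. Then $y(0)=-p^L$, the numbers $y_j$ and $\bar\omega_j$ have the same sign, and
\[
\dot y_j=-\sum_{e=\{i,j\}}F_e'(\nabla_e\bar\theta)(\bar\omega_j-\bar\omega_i).
\]
Sum this over the buses with $y_j<0$. Lines inside that set cancel, and lines leaving it contribute nonnegative terms. Hence $\sum_jy_j^-$ is nonincreasing, and it is at most $\sum_j(p^L_j)^+$.

The net flow out of any set $Q$ of buses is therefore
\[
\sum_{j\in Q}(-p^L_j-y_j)\le\sum_j(p^L_j)^-+\sum_jy_j^-\le\|p^L\|_1.
\]
Take $Q=\{j:\bar\theta_j>r\}$. Every line of this cut carries its flow out of $Q$, so
\begin{equation}\label{cut}
\sum_{e'\text{ in the cut}}|F_{e'}(\nabla_{e'}\bar\theta)|\le\|p^L\|_1.
\end{equation}
Choosing $r$ between the values of $\bar\theta$ at the ends of $e$ gives the first bound.

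For the second, let $z$ be $\bar\theta$ clipped to the interval between these two values, and let $\ell=|\nabla_e\bar\theta|$. Integrating~\eqref{cut} over that interval gives
\[
\ell\|p^L\|_1\ge\sum_{e'}|F_{e'}(\nabla_{e'}\bar\theta)|\,|\nabla_{e'}z|\ge c|z|_B^2\ge c\ell^2/R_e.
\]
\hfill\IEEEQED

\subsection*{Normalization and basic estimates}

We now measure power in units of $b$ and time in units of $\mu/b$. Then
\[
R_e\le1,\qquad\mu_j\ge1,\qquad\tau=\varrho,\qquad\|p^L\|_1=a.
\]
We use the inner product $\langle y,z\rangle=\sum_j\mu_jy_jz_j$ and its norm $\|y\|\ge\|y\|_2$. We also pass to the frame rotating at $\omega^*$. That is, we subtract $\omega^*$ from all frequencies, including the second argument of $W_j$, and $\omega^*t$ from all bus angles. In terms of the original $k_j$, define
\[
\kk_j(\nu)=\frac{k_j(\omega^*+\nu)-k_j(\omega^*)}{\mu_j},\qquad\delta_j=-\frac{p^L_j+k_j(\omega^*)}{\mu_j}.
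\]
The functions $\kk_j$ vanish at $0$ and have slopes in $[2,\Lambda]$. Since $2|\omega^*|\sum_j\mu_j\le a$, and the numbers $k_j(\omega^*)$ have a common sign,
\begin{equation}\label{delta}
\|\omega^*\mathbf 1\|^2\le\frac{a^2}{4n},\qquad\langle\delta,\mathbf1\rangle=0,\qquad\sum_j\mu_j|\delta_j|\le2a,\qquad\|\delta\|\le Ca\sqrt\chi.
\end{equation}
The last bound uses $\chi\ge1/n$.

Let $U(\theta)=\sum_e\int_0^{\nabla_e\theta}F_e$, and let $P$ and $H$ be its gradient and Hessian for this inner product:
\[
\langle P(\theta),y\rangle=\sum_eF_e(\nabla_e\theta)\nabla_ey,\qquad\langle H(\theta)y,z\rangle=\sum_eF_e'(\nabla_e\theta)\nabla_ey\,\nabla_ez.
\]
The droop model reads $\kk(\dot{\bar\theta})=\delta-P(\bar\theta)$. For $t>0$ put
\[
\|y\|_t^2=\|y\|^2/t+|y|_B^2,\qquad\Phi(t)=a^2\min\{\sqrt t,\chi t\}.
\]

\begin{lemma}\label{lem:sob}
For all $y$ and all $t>0$,
\[
(\osc y)^2\le n|y|_B^2,\qquad(\osc y)^2\le2\sqrt t\,\|y\|_t^2,\qquad\langle\delta,y\rangle\le a\osc y,\qquad\langle\delta,y\rangle\le C\sqrt{\Phi(t)}\,\|y\|_t.
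\]
\end{lemma}

\emph{Proof:} Applying $R_e\le1$ to the indicator of a set of buses shows that every cut has total susceptance at least $1$. Order the buses so that $y_1\le\dots\le y_n$, and put $d_i=y_{i+1}-y_i$. For each line, $(\nabla_ey)^2$ is at least the sum of $d_i^2$ over the gaps that the line crosses. Hence $\sum_id_i^2\le|y|_B^2$, which gives the first inequality by Cauchy--Schwarz. The second follows from
\[
\tfrac12(\osc y)^2\le y_n|y_n|-y_1|y_1|\le\sum_i(|y_i|+|y_{i+1}|)d_i\le2\|y\|\,|y|_B\le\sqrt t\,\|y\|_t^2.
\]
The third follows from~\eqref{delta}. The fourth follows from the second and third, together with $\langle\delta,y\rangle\le Ca\sqrt{\chi t}\,\|y\|_t$. \hfill\IEEEQED

For a vector $\nu$ of reference frequencies, define the total storage
\[
S_\nu=\sum_j\Big(W_j(x_j,\nu_j)+\tfrac12M_j(\omega_j-\nu_j)^2\Big).
\]

\begin{lemma}\label{lem:pass}
We have $|\sqrt{S_\nu}-\sqrt{S_{\nu'}}|\le\sqrt{2\tau}\,\|\nu-\nu'\|$. For every locally Lipschitz signal $\nu(t)$,
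\[
\frac d{dt}S_\nu\le\langle\omega-\nu,\delta-P(\theta)-\kk(\nu)\rangle-\|\omega-\nu\|^2-\frac{S_\nu}{2\tau}+4\tau^2\|\dot\nu\|^2.
\]
\end{lemma}

\emph{Proof:} The number $\sqrt{S_\nu}$ is the Euclidean norm of the vector with entries $\sqrt{W_j}$ and $\sqrt{M_j/2}\,(\omega_j-\nu_j)$. Each entry is $\sqrt{\mu_j\tau}$-Lipschitz in $\nu_j$, which gives the first claim.

For constant $\nu$, add Assumption~\ref{as2}(i) to the power balance at bus $j$ multiplied by $\omega_j-\nu_j$, and use $M_j\le2\mu_j\tau$. Summing over $j$ gives
\[
\dot S_\nu\le\langle\omega-\nu,\delta-P(\theta)-\kk(\nu)\rangle-\|\omega-\nu\|^2-S_\nu/\tau.
\]
By the first claim, the motion of $\nu$ adds at most $2\sqrt{2\tau S_\nu}\,\|\dot\nu\|\le S_\nu/(2\tau)+4\tau^2\|\dot\nu\|^2$. \hfill\IEEEQED

\begin{lemma}\label{lem:energy}
The solution of the modified system~\eqref{sys} exists for all time. The quantity
\[
\EE(t)=S_0+U(\theta)+\int_0^t\Big(\|\omega\|^2+\frac{S_0}{2\tau}\Big)
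\]
satisfies
\begin{equation}\label{energy}
\|\theta(t)\|_t^2\le C\EE(t),\qquad\EE(t)\le\frac{\tau a^2}{2n}+a\osc\theta(t),\qquad\EE(t)\le\frac{\tau a^2}{n}+C\Phi(t).
\end{equation}
The same bounds hold for the droop model, with $S_0=0$.
\end{lemma}

\emph{Proof:} Lemma~\ref{lem:pass} with $\nu=0$ gives
\begin{equation}\label{lyap}
\frac d{dt}\big(S_0+U(\theta)-\langle\delta,\theta\rangle\big)\le-\|\omega\|^2-\frac{S_0}{2\tau}.
\end{equation}
The function being differentiated is coercive in the state, which consists of the line angles, the $x_j$ and the generator frequencies. So the state is bounded and the solution is global.

At $t=0$ the storage with reference $-\omega^*\mathbf1$ vanishes. Lemma~\ref{lem:pass} and~\eqref{delta} then give $S_0\le\tau a^2/(2n)$ at $t=0$. Integrating~\eqref{lyap} yields
\[
\EE(t)\le\frac{\tau a^2}{2n}+\langle\delta,\theta(t)\rangle.
\]
The first bound in~\eqref{energy} holds because $\|\theta(t)\|^2\le t\int_0^t\|\omega\|^2$ and $U(\theta)\ge\frac c2|\theta|_B^2$. The other two now follow from Lemma~\ref{lem:sob}. Finally, the droop model is the special case of~\eqref{sys} with no internal states and $M_j=0$, and it satisfies both assumptions with the same constants. \hfill\IEEEQED

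\subsection*{The tracking estimate}

Put $A=a^2\sqrt\tau$ and $h=\min\{1,\chi\sqrt\tau\}$, so that $\Phi(\tau)=Ah$.

\begin{proposition}\label{prop:track}
There are constants $\epsilon_0>0$ and $C$, depending only on $\Lambda$ and $\gamma$, such that $\Phi(\tau)\le\epsilon_0$ implies
\[
\osc(\theta(t)-\bar\theta(t))\le Ca\sqrt\tau\,(1+A)^{3/4}h^{1/4}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\emph{Proof:} \emph{Step 1: small networks and small times.} Suppose $n\le\sqrt\tau$, so that $h=1$. Lemma~\ref{lem:sob} and~\eqref{energy} give
\[
(\osc\theta)^2\le Cn\EE\le C(\tau a^2+na\osc\theta).
\]
Hence $\osc\theta\le Ca\sqrt\tau$. The same holds for $\bar\theta$, and the claim follows.

From now on let $n>\sqrt\tau$. Then $\tau a^2/n\le\Phi(\tau)$, so
\begin{equation}\label{E2}
\EE(t)\le C\Phi(\max\{t,\tau\}).
\end{equation}
For $t\le\tau$, Lemma~\ref{lem:sob} shows that $\osc\theta$ and $\osc\bar\theta$ are at most $C\tau^{1/4}\Phi(\tau)^{1/2}=Ca\sqrt{\tau h}$. It remains to treat $t\ge\tau$.

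\emph{Step 2: the observer.} Let $L\ge2$ and $\beta\ge L/\sqrt\tau$ be chosen later, and put
\[
\kappa(t)=\big(L\tau+\sqrt t/\beta\big)^{-1},\qquad t\ge\tau.
\]
This gain satisfies
\begin{equation}\label{kappa}
\kappa\tau\le\frac1L,\qquad0\le-\dot\kappa\le\frac{\kappa^2}{2L},\qquad\frac1\kappa\le2L\sqrt{\tau t},\qquad\frac12\min\Big\{\frac1{L\tau},\frac\beta{\sqrt t}\Big\}\le\kappa\le\frac\beta{\sqrt t}.
\end{equation}
Define $\phi(t)$ for $t\ge\tau$ by
\begin{equation}\label{obs}
\dot\phi=w:=\nu+\kappa\xi,\qquad\kk(\nu)=\delta-P(\phi),\qquad\xi=\theta-\phi.
\end{equation}
The initial value is specified in Step 4. The equation is globally Lipschitz in $\phi$, and the signals $\nu$ and $w$ are locally Lipschitz in time.

Write $H=H(\phi)$ and $\zeta=\omega-\nu=\dot\xi+\kappa\xi$. We use the following nonnegative quantities:
\begin{align*}
V&=S_\nu+\big[U(\theta)-U(\phi)-\langle P(\phi),\xi\rangle\big]+\tfrac12\kappa\|\xi\|^2,&\DD&=\|\zeta\|^2+\kappa V,\\
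X&=\sum_j\mu_j\int_0^{\kk_j(\nu_j)}\kk_j^{-1}(y)\,dy,&Y&=\tfrac12\langle Hw,w\rangle,\\
Z&=Y+\frac V{8\tau^2},&\Psi&=X+\frac Z\kappa.
\end{align*}
By~\eqref{F}, the bracket in $V$ lies between $\frac c2|\xi|_B^2$ and $\frac12|\xi|_B^2$. Also $X\le\frac\Lambda2\|\nu\|^2$, $|w|_B^2\le2Y/c$ and $\kappa^2\|\xi\|^2\le2\DD$.

\emph{Step 3: $\Psi$ decreases while it is small.} Consider a time interval on which
\begin{equation}\label{boot}
\Psi\le\tfrac12c^3\kappa.
\end{equation}
There $|w|_B^2\le2\kappa\Psi/c\le c^2\kappa^2$. Since $R_e\le1$, this gives
\begin{equation}\label{slow}
|\nabla_ew|\le c\kappa\quad\text{for all }e.
\end{equation}
In this step the constants $C$ do not depend on $L$ or $\beta$.

The derivative of the bracket in $V$ is
\[
\langle P(\theta)-P(\phi),\zeta-\kappa\xi\rangle+\langle P(\theta)-P(\phi)-H\xi,w\rangle.
\]
By~\eqref{F} and~\eqref{slow}, the last term is at most $\frac c2\kappa|\xi|_B^2$. Also $\langle P(\theta)-P(\phi),\xi\rangle\ge c|\xi|_B^2$. By~\eqref{obs}, the supply term in Lemma~\ref{lem:pass} is $-\langle\zeta,P(\theta)-P(\phi)\rangle$, which cancels the term in $\zeta$ above. Finally,
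\[
\frac d{dt}\big(\tfrac12\kappa\|\xi\|^2\big)\le\kappa\langle\xi,\zeta-\kappa\xi\rangle\le\tfrac12\|\zeta\|^2-\tfrac12\kappa^2\|\xi\|^2.
\]
Adding these estimates and using $\kappa\le1/\tau$, we obtain
\begin{equation}\label{dV}
\dot V\le-\tfrac12\|\zeta\|^2-\frac{S_\nu}{2\tau}-\tfrac c2\kappa|\xi|_B^2-\tfrac12\kappa^2\|\xi\|^2+4\tau^2\|\dot\nu\|^2\le-\tfrac c2\DD+4\tau^2\|\dot\nu\|^2.
\end{equation}

Next, $\frac d{dt}\kk(\nu)=-Hw$. The slope bounds on $\kk$ give
\[
\langle Hw,\dot\nu\rangle\le-2\|\dot\nu\|^2,\qquad\|Hw\|\le\Lambda\|\dot\nu\|.
\]
We have $\dot w=\dot\nu+q$ with $q=\kappa\zeta+(\dot\kappa-\kappa^2)\xi$, and $\|q\|^2\le C\kappa^2\DD$. By~\eqref{F} and~\eqref{slow}, the time variation of $H$ contributes at most $\frac c2\kappa|w|_B^2\le\kappa Y$ to $\dot Y$. Therefore
\begin{equation}\label{dY}
\dot Y\le-2\|\dot\nu\|^2+\Lambda\|\dot\nu\|\,\|q\|+\kappa Y\le-\|\dot\nu\|^2+C\kappa^2\DD+\kappa Y.
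\end{equation}
Similarly,
\begin{equation}\label{dX}
\dot X=-\langle\nu,Hw\rangle=-2Y+\kappa\langle\xi,Hw\rangle\le-2Y+\frac{\|\dot\nu\|^2}{2\kappa}+\Lambda^2\kappa\DD.
\end{equation}

When~\eqref{dV}--\eqref{dX} are combined in $\dot\Psi$, the terms in $\|\dot\nu\|^2$ cancel. With~\eqref{kappa} we get
\[
\dot\Psi\le-Y-\Big(\frac c{16}-\frac C{L^2}\Big)\frac{\DD}{\tau^2\kappa}+\frac Z{2L}.
\]
Fix $L\ge8/c$ so large that $C/L^2\le c/32$. Since $\DD/(\tau^2\kappa)\ge8(Z-Y)$, we have $Y+\frac c{64}\DD/(\tau^2\kappa)\ge\frac c8Z$. Using also $\kappa\tau\le1$, we conclude that
\begin{equation}\label{dPsi}
\dot\Psi\le-\frac c{64}\Big(Z+\frac\DD\tau\Big).
\end{equation}
From here on, constants may depend on $L$, which depends only on $\Lambda$ and $\gamma$. They do not depend on $\beta$.

\emph{Step 4: the initial value.} At time $\tau$, let $\phi$ solve
\[
\kk\big(\phi/\tau-\kappa(\theta-\phi)\big)+P(\phi)=\delta.
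\]
The left side is the gradient of a strongly convex function of $\phi$, so there is a unique solution. With this choice, $w=\phi/\tau$. Taking the inner product of the equation with $\phi$ and using $\kappa\le1/\tau$ gives
\[
c\|\phi\|_\tau^2\le\langle\delta,\phi\rangle+\Lambda\|\theta\|_\tau\|\phi\|_\tau.
\]
By Lemma~\ref{lem:sob}, \eqref{energy} and~\eqref{E2}, both $\|\phi\|_\tau^2$ and $\|\xi\|_\tau^2$ are at most $C\Phi(\tau)$. Consequently, at time $\tau$,
\[
\|\nu\|^2\le C\Phi(\tau)/\tau,\qquad Y\le C\Phi(\tau)/\tau^2,\qquad S_\nu\le2S_0+4\tau\|\nu\|^2\le C\Phi(\tau),\qquad V\le C\Phi(\tau).
\]
Since $1/\kappa(\tau)\le2L\tau$, it follows that
\begin{equation}\label{init}
\Psi(\tau)\le C\Phi(\tau)/\tau\le Ca^2/\sqrt\tau,\qquad\osc\phi(\tau)\le Ca\sqrt{\tau h}.
\end{equation}

\emph{Step 5: decay of $\Psi$.} Suppose that~\eqref{boot} holds on $[\tau,t]$. By~\eqref{dPsi}, $\Psi$ is nonincreasing there and $\int_\tau^t(Z+\DD/\tau)\le C\Psi(\tau)$. Since $\nu=\omega-\zeta$, we have $X\le\Lambda(\|\omega\|^2+\DD)$. Using~\eqref{E2}, \eqref{kappa} and~\eqref{init},
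\[
(t-\tau)\Psi(t)\le\int_\tau^t\Big(X+\frac Z\kappa\Big)\le\Lambda\EE(t)+C\sqrt{\tau t}\,\Psi(\tau)\le Ca^2\sqrt t.
\]
We use this bound for $t\ge2\tau$, and $\Psi(t)\le\Psi(\tau)$ for all $t$. The result is
\begin{equation}\label{decay}
\Psi(t)\le C_2\min\Big\{\frac{\Phi(\tau)}\tau,\frac{a^2}{\sqrt t}\Big\},
\end{equation}
with a constant $C_2$ that is independent of $\beta$. By~\eqref{init}, we may take $C_2$ so that~\eqref{decay} holds at $t=\tau$ unconditionally. Now choose
\[
\epsilon_0=\frac{c^3}{8LC_2},\qquad\beta=\frac L{\sqrt\tau}+\frac{8C_2a^2}{c^3}\le\frac{C(1+A)}{\sqrt\tau}.
\]
By~\eqref{kappa}, the bound~\eqref{decay} then implies $\Psi\le\frac14c^3\kappa$, which is strictly stronger than~\eqref{boot}. By continuity, \eqref{boot}, \eqref{dPsi} and~\eqref{decay} hold for all $t\ge\tau$.

\emph{Step 6: comparison with the droop model.} Lemma~\ref{lem:sob}, applied with $1/\kappa$ in place of $t$, gives
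\begin{equation}\label{oscxi}
(\osc\xi)^2\le C\kappa^{-1/2}V\le C\tau^2\kappa^{-1/2}Z.
\end{equation}
Since $Z\le\kappa\Psi$ and $\kappa\le1/\tau$, \eqref{decay} yields $\osc\xi\le Ca\sqrt{\tau h}$ at all times.

Let $y=\phi-\bar\theta$. At a bus $j$ where $y$ is largest, $P_j(\phi)\ge P_j(\bar\theta)$, because every $F_e$ is increasing. Hence $\nu_j\le\dot{\bar\theta}_j$ and $\dot y_j\le\kappa\xi_j$. The reverse inequality holds where $y$ is smallest. Therefore
\[
\osc y(t)\le\osc y(\tau)+\int_\tau^\infty\kappa\osc\xi,
\]
and $\osc y(\tau)\le Ca\sqrt{\tau h}$ by Step 1 and~\eqref{init}.

Put $T_i=2^i\tau$ for $i\ge0$. By~\eqref{dPsi} and~\eqref{decay},
\[
\int_{T_i}^{2T_i}Z\le C\Psi(T_i)\le C\frac{a^2}{\sqrt\tau}\min\{h,2^{-i/2}\}.
\]
Combining this with~\eqref{oscxi}, the bound $\kappa\le\beta/\sqrt t$ and Cauchy--Schwarz, we find
\begin{align*}
\int_\tau^\infty\kappa\osc\xi&\le C\tau\sum_{i\ge0}\Big(\frac\beta{\sqrt{T_i}}\Big)^{3/4}\sqrt{T_i}\,\Big(\int_{T_i}^{2T_i}Z\Big)^{1/2}\\
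&\le Ca\sqrt\tau\,(1+A)^{3/4}\sum_{i\ge0}2^{i/8}\min\{h^{1/2},2^{-i/4}\}.
\end{align*}
The terms of the last sum grow geometrically up to $2^i=h^{-2}$ and decay geometrically afterwards. The sum is therefore at most $Ch^{1/4}$. Since $\theta-\bar\theta=\xi+y$ and $h\le1$, the proposition follows. \hfill\IEEEQED

\subsection*{Proofs of the theorems}

Choose $C_0$ at least as large as the constant $C$ of Proposition~\ref{prop:track}, and such that $(2/C_0)^{4/3}\le\epsilon_0$. Since $\sqrt\tau\ge h$,
\[
(\varepsilon/C_0)^2=A\sqrt\tau\,(1+A)^{3/2}h^{1/2}\ge(Ah)^{3/2}=\Phi(\tau)^{3/2}.
\]
Hence the modified systems satisfy
\begin{equation}\label{final}
\varepsilon\le2\quad\Longrightarrow\quad\osc(\theta(t)-\bar\theta(t))\le\varepsilon\ \text{ for all }t\ge0.
\end{equation}

\emph{Proof of Theorem~\ref{thm:track}:} The hypothesis forces $\varepsilon\le\gamma<2$. The trajectory in the hypothesis is secure on $[0,T)$, so it coincides there with its modified version. By~\eqref{final}, the other modified trajectory is also secure on $[0,T)$, so it solves its original system. Uniqueness of solutions and~\eqref{final} give the result. \hfill\IEEEQED

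\emph{Proof of Theorem~\ref{thm:conv}:} A secure trajectory solves the modified system, and it is bounded by the proof of Lemma~\ref{lem:energy}. By~\eqref{lyap} and LaSalle's principle~\cite{Khalil}, it approaches an invariant set on which $\omega=0$ and $S_0=0$ in the rotating frame. On that set $x_j=\bar x_j(\omega^*)$, and the power balance gives $P(\theta)=\delta$. This equation determines the line angles uniquely, because $U$ is strictly convex modulo constants. The state therefore converges, and the load bus frequencies converge by continuity.

The limit $u^*_{jl}=\bar u_{jl}(\omega^*)$ is feasible for~\eqref{oslc} by the definition of $\omega^*$. For any feasible $u$, condition~\eqref{match} gives
\[
\sum_{j,l}C_{jl}(u_{jl})\ge\sum_{j,l}C_{jl}(u^*_{jl})-\omega^*\sum_{j,l}(u_{jl}-u^*_{jl})=\sum_{j,l}C_{jl}(u^*_{jl}),
\]
as in~\cite{KDL}. Finally, \eqref{rate} follows from the last bound in~\eqref{energy}, with $\Phi(T)\le a^2\sqrt T$, on returning to the original units. \hfill\IEEEQED

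\emph{Proof of Theorem~\ref{thm:margin}:} Either test forces $\varepsilon<2$, so~\eqref{final} applies to the modified systems. Suppose line $e$ satisfies~\eqref{testA}. Since $\sigma$ is $1$-Lipschitz, Lemma~\ref{lem:flow} gives
\[
|\sigma(\eta_e)|\le|\sigma(\bar\eta_e)|+\varepsilon\le|\sin\eta^0_e|+\|p^L\|_1/B_e+\varepsilon\le\sin\gamma,
\]
and hence $|\eta_e|\le\gamma$. If it satisfies~\eqref{testB}, the second bound of Lemma~\ref{lem:flow} gives $|\eta_e|\le|\bar\eta_e|+\varepsilon\le\gamma$. The modified trajectory is thus secure for all time, so it solves~\eqref{sys} and Theorem~\ref{thm:conv} applies. \hfill\IEEEQED

\emph{Proof of Corollary~\ref{cor}:} Take $C_1=\max\{2,1/c,2C_0\}$. The hypothesis gives $a\le1$ and $a\sqrt\varrho\le1$, so $\varepsilon\le2C_0a\sqrt\varrho$. Then
\[
R_e\|p^L\|_1/c+\varepsilon\le C_1a(1+\sqrt\varrho)\le\gamma-|\eta^0_e|,
\]
which is~\eqref{testB}. \hfill\IEEEQED

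\section*{Appendix B\\Proof of Proposition~\ref{prop:sharp}}

Number the buses $1,\dots,n$ along the path, and orient the lines in that order.

(i) Let $p^L_j=-m/r$ for $j\le r$ and $p^L_j=0$ otherwise. At an equilibrium each bus absorbs $m/n$, so the flow on line $(r,r+1)$ rises by $m(1-r/n)$. For large $n$ this exceeds $\sin\gamma-\sin\eta^0$.

(ii) First consider an undamped linear chain with unit masses and stiffness $c=\cos\gamma$, driven from rest by a unit force at bus $1$. Its line flows satisfy $\ddot z_j=c(z_{j-1}-2z_j+z_{j+1})$ with $z_0=1$ and $z_n=0$. Hence
\[
z_j(t)=1-\frac jn-\frac1n\sum_{l=1}^{n-1}\cot\frac{\pi l}{2n}\,\sin\frac{\pi lj}n\,\cos(\Omega_lt),\qquad\Omega_l=2\sqrt c\,\sin\frac{\pi l}{2n}.
\]
Let $n$ be a power of $2$, and put $\upsilon=\exp(\mathrm i\pi/2n)$. This number has degree $2n$ over $\mathbb Q$, and $\Omega_l/\sqrt c=\upsilon^{n-l}-\upsilon^{n+l}$. So the $\Omega_l$ are rationally independent. Kronecker's theorem gives
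\[
\sup_tz_{n/2}(t)=\frac12+\frac1n\sum_{l\text{ odd}}\cot\frac{\pi l}{2n},
\]
which tends to infinity with $n$. Fix $n$ and $t_1$ with $z_{n/2}(t_1)>G$. By continuity this inequality survives a small damping $D>0$ at every bus.

Now take the nonlinear network with these buses, with $p^L_1=-m$ and $\eta^0=\gamma-Gm/c$. Then $\sin\gamma-\sin\eta^0\ge Gm$. As $m\to0$, $\theta/m$ converges on $[0,t_1]$ to the solution of the damped linear chain. The angle across the middle line at time $t_1$ is therefore
\[
\gamma+\frac mc\big(z_{n/2}(t_1)-G\big)+o(m),
\]
which exceeds $\gamma$ for small $m$.

(iii) Take $\eta^0=0$, $s_j=-\omega_j$ and $M_j=M=\varrho/2\ge1$, so that $\mu=1/2$, $\tau=M$ and $b=1$. Linearize both systems, apply a unit injection at bus $1$, and let $y=(\theta_1-\theta_n)-(\bar\theta_1-\bar\theta_n)$. Its Laplace transform satisfies
\[
s\hat y(s)=\Gamma_n(Ms^2+s)-\Gamma_n(s),
\]
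where $\Gamma_n(z)$ is the $(1,1)$ entry minus the $(n,1)$ entry of $(zI+\mathcal L)^{-1}$, and $\mathcal L$ is the Laplacian of the path. For $z>0$, solving the three-term recurrence shows that $\Gamma_n(z)\to\frac12(\sqrt{1+4/z}-1)$ as $n\to\infty$. At $s=1/M$ we obtain
\[
|s\hat y(s)|\to\tfrac12\big(\sqrt{1+4M}-\sqrt{1+2M}\big)>\sqrt M/4>\sqrt\varrho/6.
\]
Since $s\hat y(s)$ is a weighted average of $y$, there are $n$ and $t_1$ with $|y(t_1)|>\sqrt\varrho/6$. For a step of size $a\to0$, the nonlinear trajectories divided by $a$ converge to the linear ones on $[0,t_1]$, which proves the claim. \hfill\IEEEQED

\end{document}
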